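\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3.4cm]{geometry}

\title[Vaisman and l.c.K. manifolds with nonnegative bisectional curvature]{Short proofs of the structure theorems for Vaisman and l.c.K. manifolds with nonnegative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
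\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We give a short proof of J.~Li's uniformization theorem for compact Vaisman manifolds with nonnegative Chern bisectional curvature (cf. Theorem \ref{thm: main}). Apart from the He--Sun classification of compact Sasaki manifolds, which the original proof also uses, it needs only textbook geometry. Independently, we prove by a Bochner argument that a compact l.c.K. manifold with nonnegative Chern bisectional curvature is globally conformal to a K\"ahler or a Vaisman manifold (cf. Theorem \ref{thm: lck}). This implies Li's trichotomy and removes its third case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Mori \cite{Mor79} and Siu--Yau \cite{SY80} proved that positive bisectional curvature characterizes $\CP^n$ among compact K\"ahler manifolds. The borderline case is due to Mok.

\begin{theorem}[\cite{Mok88}]
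The universal cover of a compact K\"ahler manifold with nonnegative bisectional curvature is biholomorphic to the product of a complex Euclidean space and a compact Hermitian symmetric space.
\end{theorem}

He and Sun \cite{HS15,HS16} extended these results to compact Sasaki manifolds. For Hermitian metrics and the Chern connection, Ustinovskiy \cite{Ust20} obtained partial structure results from a Hermitian curvature flow. Recently Li \cite{Li26} treated Vaisman metrics and, more generally, locally conformally K\"ahler (l.c.K.) metrics. The purpose of this note is to give simpler proofs of Li's theorems.

\subsection{Main theorems}
Throughout, $M$ is connected and has complex dimension $n\ge2$, cones do not contain their vertices, and bisectional curvature refers to the Chern connection.

\begin{theorem}[{\cite[Theorem 1.3]{Li26}}]\label{thm: main}
A simply connected complex manifold is the universal cover of a compact Vaisman manifold with nonnegative bisectional curvature if and only if it is biholomorphic to a quasi-regular K\"ahler cone whose leaf space, as a complex orbifold, is a product
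\begin{equation}\label{eq: leaf space}
\CP(\w_1)\times\cdots\times\CP(\w_k)\times N_1\times\cdots\times N_l
\end{equation}
of weighted projective spaces and irreducible compact Hermitian symmetric spaces of rank at least $2$.
\end{theorem}

The second theorem of \cite{Li26} says that a compact l.c.K. manifold with nonnegative bisectional curvature carries a K\"ahler metric, carries a Vaisman metric, or has universal cover conformal to $L\times\C^k$ with $L$ incomplete K\"ahler and $k>0$. Our argument gives more.

\begin{theorem}\label{thm: lck}
An l.c.K. metric with nonnegative bisectional curvature on a compact complex manifold is globally conformal to a K\"ahler metric or to a Vaisman metric.
\end{theorem}

\subsection{Outline of the paper}
\begin{enumerate}
\item Section \ref{sec: prelim} fixes conventions and states the facts that we quote.

\item Section \ref{sec: cover} proves the ``only if'' part of Theorem \ref{thm: main}. The reduction to a transverse curvature inequality and the final appeal to He--Sun are Li's. We do not reprove the He--Sun theorem, which is the only deep result used in this note. We read the inequality off the Gauss and O'Neill formulas, without coordinates. Its trace bounds the Ricci curvature, so Myers' theorem replaces the diameter estimate of \cite[Appendix A]{Li26}.

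\item Section \ref{sec: metrics} proves the ``if'' part. As in \cite{Li26}, one needs a suitable metric on each factor of \eqref{eq: leaf space}. There it comes from the existence of positively curved orbifold K\"ahler--Ricci solitons \cite{HS16} and from a computation with strongly orthogonal roots. We ask instead for a bound on the \emph{sectional} curvature. This follows from the convexity of an ellipsoid in the first case and from the Cauchy--Schwarz inequality in the second. Orbifold line bundles and the structure theorem for quasi-regular cones are not needed either.

\item Section \ref{sec: lck} proves Theorem \ref{thm: lck} and is independent of Sections \ref{sec: cover} and \ref{sec: metrics}. It uses linear elliptic theory in place of Ustinovskiy's theorem and the theorems of Fried \cite{Fri80} and Kourganoff \cite{Kou19}.
\end{enumerate}

\section{Preliminaries}\label{sec: prelim}

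For a Riemannian metric, $K(v,w)$ denotes the sectional curvature multiplied by $|v\wedge w|^2$. For a Hermitian metric $g$ with fundamental form $\omega=g(J\cdot,\cdot)$ and Chern curvature $R$, put
\[
B(v,w)=g(R(v,Jv)Jw,w),\qquad h=g-\sqrt{-1}\,\omega .
\]
If $g$ is K\"ahler, the Bianchi identity gives
\begin{equation}\label{eq: bianchi}
B(v,w)=K(v,w)+K(v,Jw).
\end{equation}
Suppose that $g=e^{-f}g_K$, where $g_K$ is K\"ahler with connection $\nabla$ and curvature $R^K$. On the holomorphic tangent bundle, the Chern connection and curvature of $g$ are then
\begin{equation}\label{eq: conformal}
D=\nabla-\partial f\otimes\Id,\qquad R=R^K+\partial\db f\otimes\Id .
\end{equation}

\subsection{K\"ahler cones and their links}
See \cite{BG08} or \cite[\S2]{HS16} for the following standard material. Let $C=\R_+\times X$ carry a K\"ahler metric $g_C=dr^2+r^2g_X$, so that the link $X=\{r=1\}$ is a Sasaki manifold of dimension $2n-1$. The K\"ahler form is $\frac{\sqrt{-1}}2\partial\db r^2$. The field $E=r\partial_r$ satisfies $\nabla E=\Id$, and is therefore real holomorphic.

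Let $\xi=JE$ be the Reeb field, $\eta$ its dual form on $X$, and $\mathcal D=\ker\eta$. Then $g_X=\eta^2+g^T$, where $g^T$ is a K\"ahler metric on the local spaces of Reeb orbits, with K\"ahler form $\omega^T=\frac12d\eta=\sqrt{-1}\partial\db\log r$. The Ricci tensors are related by
\begin{equation}\label{eq: ricci}
\Ric_X=\Ric^T-2g^T+(2n-2)\eta^2 .
\end{equation}
The cone is \emph{quasi-regular} if $\xi$ generates a circle action, and \emph{irregular} otherwise. In the first case its \emph{leaf space} is the K\"ahler orbifold $X/S^1$.

Let $a>0$, and let $u$ be a real function with $Eu=\xi u=0$ such that $\omega^T+\sqrt{-1}\partial\db u$ is transversely positive. The same complex manifold then carries a K\"ahler cone metric with radial function and transverse form
\begin{equation}\label{eq: deformation}
\hat r=(re^u)^a,\qquad \hat\omega^T=a(\omega^T+\sqrt{-1}\partial\db u).
\end{equation}
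For $u=0$ this is Tanno's $\mathcal D$-homothety, with $\hat\eta=a\eta$ and $\hat g_X=a^2\eta^2+ag^T$.

\begin{theorem}[{\cite[Theorem 1]{HS15}}]\label{thm: He-Sun}
Let $X^{2n-1}$ be a compact Sasaki manifold with $B^T\ge0$.
\begin{enumerate}
\item If $X$ is irregular, its universal cover is a weighted Sasaki sphere. In particular, the cone over this cover is biholomorphic to $\C^n\setminus\{0\}$.
\item If $X$ is quasi-regular, the orbifold universal cover of its leaf space is biholomorphic to the product of some $\C^q$, $q\geq 0$, with a space of the form \eqref{eq: leaf space}.
\end{enumerate}
\end{theorem}

\subsection{Vaisman manifolds}
\begin{definition}
A Hermitian metric is \emph{l.c.K.} if $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the \emph{Lee form}. It is \emph{Vaisman} if moreover $\theta$ is nonzero and parallel for the Levi-Civita connection.
\end{definition}

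On a K\"ahler cone, the metric
\[
g^V=r^{-2}g_C=(d\log r)^2+g_X
\]
is Vaisman with Lee form $-2\,d\log r$. Dilations act on it by holomorphic isometries.

Conversely (cf. \cite{Vai79}), let $(M,g)$ be a compact Vaisman manifold, scaled so that $|\theta|=2$. By de Rham's theorem its universal cover is $(\R\times X,dt^2+g_X)$, with $\theta=-2dt$ and with $X$ complete and simply connected. The form $e^{2t}\omega$ is closed. Hence $r=e^t$ identifies the cover with $(C,g^V)$ for a K\"ahler cone $C$ over $X$.

\section{The universal cover of a nonnegatively curved Vaisman manifold}\label{sec: cover}

In this section we prove the ``only if'' part of Theorem \ref{thm: main}. We begin with a coordinate-free proof of Li's criterion.

\begin{lemma}\label{lem: criterion}
On a K\"ahler cone, $g^V$ has nonnegative bisectional curvature if and only if
\begin{equation}\label{eq: key}
B^T(v,w)\ge2|h(v,w)|^2\qquad\text{for all }v,w\in\mathcal D.
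\end{equation}
\end{lemma}

\begin{proof}
By dilation invariance we may work along $r=1$. Let $v'$ denote the orthogonal projection of $v$ to $\mathcal D$. Since $\nabla E=\Id$, the curvature of $g_C$ annihilates $E$, and hence also $\xi=JE$. So \eqref{eq: conformal}, with $f=2\log r$ and $\sqrt{-1}\partial\db f=2\omega^T$, gives
\[
B^V(v,w)=B^C(v',w')+2|v'|^2|w|^2 .
\]
The shape operator of $X$ in $C$ is the identity, and $\eta([v,w])=-2\omega(v,w)$ for sections $v,w$ of $\mathcal D$. For such vectors the Gauss and O'Neill formulas therefore yield
\[
K^T(v,w)=K^C(v,w)+|v|^2|w|^2-g(v,w)^2+3\omega(v,w)^2 .
\]
Adding the same identity for $(v,Jw)$ and using \eqref{eq: bianchi}, we get
\[
B^T(v,w)=B^C(v,w)+2|v|^2|w|^2+2|h(v,w)|^2
\]
on $\mathcal D$. Thus, for arbitrary $v$ and $w$,
\[
B^V(v,w)=B^T(v',w')-2|h(v',w')|^2+2|v'|^2|w-w'|^2 .
\]
The last term is nonnegative, and it vanishes for $w\in\mathcal D$.
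\end{proof}

Now let $M$ be a compact Vaisman manifold with nonnegative bisectional curvature. Its universal cover is a cone $C$ satisfying \eqref{eq: key}, with complete and simply connected link $X$.

\begin{lemma}
The link $X$ is compact.
\end{lemma}

\begin{proof}
Summing \eqref{eq: key} as $w$ runs over a unitary basis of $\mathcal D$ gives $\Ric^T\ge2g^T$. As in Hasegawa--Seino \cite{HaS81}, we reduce to Myers' theorem. The $\mathcal D$-homothety with $a=\frac12$ does not change $\Ric^T$, so \eqref{eq: ricci} gives
\[
\widehat{\Ric}_X=\Ric^T-g^T+(2n-2)\hat\eta^2\ \ge\ g^T+2\hat\eta^2=2\hat g_X .
\]
Moreover $\hat g_X\ge\frac14g_X$ is complete. Hence $X$ is compact.
\end{proof}

Since \eqref{eq: key} implies $B^T\geq0$, Theorem \ref{thm: He-Sun} applies to $X$.

\subsection{The irregular case}
Here $C$ is biholomorphic to $\C^n\setminus\{0\}$. The flat metric makes this a quasi-regular cone with leaf space $\CP^{n-1}$.

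\subsection{The quasi-regular case}
The fibres of $X\to X/S^1$ are connected, so $\pi_1(X)=1$ surjects onto $\pi_1^{\rm orb}(X/S^1)$. Thus the leaf space is its own orbifold universal cover. It is compact, so $q=0$ and it has the form \eqref{eq: leaf space}. \qed

\section{Construction of nonnegatively curved Vaisman metrics}\label{sec: metrics}

We now prove the ``if'' part of Theorem \ref{thm: main}. Consider the following condition on a K\"ahler orbifold, where $c>0$ is a constant:
\begin{equation}\label{eq: sectional}
K(v,w)\ge c\,\omega(v,w)^2\qquad\text{for all }v,w.
\end{equation}
By \eqref{eq: bianchi} it implies $B\ge c|h|^2$. Multiplying the metric by $t>0$ replaces $c$ by $c/t$. If $p$ orbifolds satisfy it with constant $c$, their product satisfies it with constant $c/p$, because $\sum K_i\ge c\sum\omega_i^2\ge\frac cp(\sum\omega_i)^2$.

\begin{lemma}\label{lem: weighted}
Every weighted projective space has an orbifold K\"ahler metric satisfying \eqref{eq: sectional} for some $c>0$.
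\end{lemma}

\begin{proof}
Let $\w=(a_0,\dots,a_m)$. The orbifold $\CP(\w)$ is the K\"ahler reduction of flat $\C^{m+1}$ by the circle acting with these weights (cf. \cite[\S3]{RT11}). The reduced K\"ahler metric is the one for which the projection from the moment level
\[
\Sigma=\{a_0|z_0|^2+\dots+a_m|z_m|^2=1\},
\]
with its induced metric, is a Riemannian submersion. Since $\Sigma$ is an ellipsoid, its sectional curvature is at least some $c>0$. By O'Neill's formula, the quotient satisfies $K(v,w)\ge c|v\wedge w|^2\ge c\,\omega(v,w)^2$.
\end{proof}

\begin{remark}
The same use of O'Neill's formula is well known for the quotient of the round sphere (see e.g. \cite{NW26}). Taking the ellipsoid instead makes the quotient metric K\"ahler.
\end{remark}

\begin{lemma}\label{lem: symmetric}
Every irreducible Hermitian symmetric space of compact type satisfies \eqref{eq: sectional} for some $c>0$.
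\end{lemma}

\begin{proof}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be the Cartan decomposition, with the metric induced by an invariant inner product on $\mathfrak g$. Then $K(v,w)=|[v,w]|^2$ on $\mathfrak m$, and $J=\operatorname{ad}z$ for an element $z$ of the centre of $\mathfrak k$ (cf. \cite{Hel78}). Hence
\[
\omega(v,w)^2=\langle[z,v],w\rangle^2=\langle z,[v,w]\rangle^2\le|z|^2K(v,w).\qedhere
\]
\end{proof}

Let $C$ be a simply connected quasi-regular cone whose leaf space $Z$ has the form \eqref{eq: leaf space}. Let $\sigma_i$ be the K\"ahler forms on the factors given by Lemmas \ref{lem: weighted} and \ref{lem: symmetric}. Each factor has $b_1=0$ and $b_2=1$, so $[\omega^T]=\sum t_i[\sigma_i]$ in $H^2(Z,\R)$. Restriction to the factors shows that $t_i>0$. The product metric $\sigma=\sum t_i\sigma_i$ thus satisfies \eqref{eq: sectional} for some $c>0$. By the $\partial\db$-lemma on compact K\"ahler orbifolds, $\sigma=\omega^T+\sqrt{-1}\partial\db u$ for a real function $u$ on $Z$.

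Apply \eqref{eq: deformation} with this $u$ and with $a=c/2$. The new transverse form $a\sigma$ satisfies \eqref{eq: sectional} with constant $2$, and hence satisfies \eqref{eq: key}. By Lemma \ref{lem: criterion}, the new Vaisman metric $\hat g^V$ has nonnegative bisectional curvature. It descends to the quotient of $C$ by the dilation $\hat r\mapsto2\hat r$. This quotient is diffeomorphic to $S^1\times X$, and it is compact because $Z=X/S^1$ is compact. Its universal cover is $C$. Theorem \ref{thm: main} is proved. \qed

\section{The l.c.K. case}\label{sec: lck}

\subsection{Proof of Theorem \ref{thm: lck}}
If $\theta$ is exact, then $g$ is globally conformally K\"ahler. So assume that it is not. On the universal cover write $\theta=-df$, so that $g_K=e^fg$ is K\"ahler. Deck transformations add constants to $f$, not all zero. Both $df$ and the connection $\nabla$ of $g_K$ descend to $M$.

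As in \cite{Ust20,Li26}, we look for a vector field in the kernel of the Chern--Ricci form $\rho_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g$, which is nonnegative by hypothesis. We construct it directly on $M$. Earlier integral arguments leading to Vaisman metrics, under other curvature hypotheses, can be found in \cite{Gau95,BO25}.

All integrals are over $M$, with the volume form of $g$. The divergence of a $(1,0)$-field $Y$ is
\begin{equation}\label{eq: div}
\Div Y=\partial_iY^i+Y^i\partial_i\log\det g=\nabla_iY^i-nY(f).
\end{equation}
Expanding the first expression gives
\[
\Div\big(\overline{Y^j}\,\partial_{\bar j}Y\big)=\overline Y(\Div Y)+\partial_{\bar j}Y^i\,\overline{\partial_{\bar i}Y^j}+\rho(Y,\overline Y).
\]
This integrates to a familiar Bochner formula (cf. \cite[Lemma 2.2]{Yan26}):
\begin{equation}\label{eq: bochner}
\int|\Div Y|^2=\int|S^+|^2-|S^-|^2+\rho(Y,\overline Y).
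\end{equation}
Here $S^+$ and $S^-$ are the symmetric and skew parts of $S_{\bar j\bar l}=g_{i\bar l}\partial_{\bar j}Y^i$.

\begin{lemma}\label{lem: field}
There is a holomorphic vector field $V$ on $M$ with $\Div V=0$ and $V(f)\not\equiv0$.
\end{lemma}

\begin{proof}
For $s\in\R$ and $u\in C^\infty(M,\C)$ put
\[
\db_su=\db u+su\,\db f=e^{-sf}\db(e^{sf}u).
\]
We first check that $\db_s$ is injective for $s=(1-n)/2$. If $\phi=e^{sf}u$ is holomorphic, the form $\phi\,d\bar\phi\wedge\omega_K^{n-1}$ descends to $M$, and Stokes' theorem gives $d\phi=0$. Some deck transformation multiplies $\phi$ by a constant other than $1$, so $\phi=0$.

The self-adjoint elliptic operators $\db_s^*\db_s$ depend polynomially on $s$, have the same principal symbol, and are invertible for one value of $s$. By the analytic Fredholm theorem, $\db_s$ is injective for all $s$ outside a discrete set. We consider only such $s$.

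The elliptic operator $\db^*\db_s$ has index zero, and its image is orthogonal to the constants. It therefore kills some $u_s\ne0$. The field $V_s^i=g^{i\bar j}(\db_su_s)_{\bar j}$ is nonzero and divergence-free. Normalize it by $\|V_s\|_{L^2}=1$. Since $V^i_s=e^{(1-s)f}g_K^{i\bar j}\partial_{\bar j}(e^{sf}u_s)$, its tensor $S$ is
\[
S_{\bar j\bar l}=e^{-sf}\nabla_{\bar j}\nabla_{\bar l}(e^{sf}u_s)+(1-s)f_{\bar j}\,g_{i\bar l}V_s^i .
\]
The first term is symmetric. So \eqref{eq: bochner} and $\rho\ge0$ give
\[
\|S^+\|_{L^2}\le\|S^-\|_{L^2}\le|1-s|\max|\db f| .
\]
Thus $\db V_s\to0$ in $L^2$ as $s\to1$. By G\aa rding's inequality and Rellich's lemma, $V_s$ converges in $L^2$ along some sequence $s\to1$. The limit $V$ is holomorphic, divergence-free and of norm $1$. Finally,
\[
(V_s,V)_{L^2}=\int\overline V(u_s)+s\,u_s\overline{V(f)}=s\int u_s\overline{V(f)} .
\]
The left side tends to $1$, so $V(f)\not\equiv0$.
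\end{proof}

\begin{lemma}\label{lem: euler}
The function $c=V(f)$ is a nonzero constant, and $\nabla V=c\Id$ on $T^{1,0}M$.
\end{lemma}

\begin{proof}
By \eqref{eq: bochner}, the nonnegative endomorphism $R(V,\overline V)$ has trace $\rho(V,\overline V)=0$, so it vanishes. For each $w\in T^{1,0}M$, the vector $V$ is thus a null vector of the nonnegative Hermitian form $(x,y)\mapsto g(R(x,\bar y)w,\bar w)$. Hence $R(V,\bar y)=0$ for all $y$. By \eqref{eq: conformal}, this means
\[
R^K(V,\bar y)=-\partial\db f(V,\bar y)\Id .
\]
Choose $w\neq0$ orthogonal to $y$. The K\"ahler symmetry
\[
g_K(R^K(V,\bar y)w,\bar w)=g_K(R^K(V,\bar w)w,\bar y)
\]
then gives $\partial\db f(V,\bar y)=0$. So $c=V(f)$ is holomorphic on $M$, hence constant, and $c\ne0$ by Lemma \ref{lem: field}. Also $R^K(w,\bar y)V=R^K(V,\bar y)w=0$ for all $w$ and $y$, so the endomorphism $A=\nabla V$ is holomorphic.

Since $R(V,\overline V)=0$ and $[V,\overline V]=0$, every holomorphic tensor $T$ on $M$ satisfies $V\overline V|T|^2=|D_VT|^2$. The left side integrates to zero because $\Div V=0$. Therefore $D_VT=0$. For $T=V$ and $T=A$ this reads, by \eqref{eq: conformal},
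\[
AV=cV,\qquad\nabla_VA=0 .
\]
Differentiate the first equation and use $\nabla_i\nabla_jV=\nabla_j\nabla_iV$. This gives $cA=A^2+\nabla_VA=A^2$. So $A/c$ is a projection. Its trace is $n$ by \eqref{eq: div}, so it is the identity.
\end{proof}

Rescale $V$ so that $c=1$. The real vector field $E=V+\overline V$ on $M$ satisfies $\nabla E=\Id$, and it has no zeros because $V(f)=1$. Put $r^2=g_K(E,E)$. Deck transformations scale $r^2$ and $g_K$ by the same factor. So $g_0=r^{-2}g_K$ is a metric on $M$, conformal to $g$, with Lee form $-2\,d\log r$.

From $\nabla E=\Id$ we get $dr^2=2g_K(E,\cdot)$ and $\mathcal L_Eg_K=2g_K$. Hence $g_0(E,\cdot)=d\log r$ and $\mathcal L_Eg_0=0$. A Killing field with closed dual form is parallel, so $g_0$ is Vaisman. \qed

\subsection{An application}
Li asks in \cite[\S5.3]{Li26} whether the splitting in the third case of the trichotomy can occur.

\begin{corollary}
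Let $M$ be a compact l.c.K. manifold with nonnegative bisectional curvature. Its K\"ahler universal cover is not isometric to $L\times\C^k$ with $L$ incomplete and $k>0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm: lck}, the cover is either complete or a cone over a complete link. Its metric completion therefore adds at most one point. The completion of $L\times\C^k$ adds at least a copy of $\C^k$.
\end{proof}

\end{document}
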